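\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{cond}{Condition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ra}{\rightarrow}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\me}{\mathcal{E}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\mg}{\mathcal{G}}
\newcommand{\ms}{\mathcal{S}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bt}{\mathbb{T}}
\newcommand{\z}{\Theta}
\newcommand{\crn}{c^r_n}
\newcommand{\wrn}{W(r,0,n)}
\newcommand{\km}{\mathfrak{M}}
\newcommand{\kw}{\mathfrak{W}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sT}{\mathsf{T}}
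\newcommand{\CR}{\textbf{CR}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Strange duality on Hirzebruch and toric surfaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Le Potier's strange duality between rank $r$ sheaves with $c_1=0$, $c_2=n$ and 1-dimensional sheaves with determinant $L$ and Euler characteristic $0$. We prove it for all $n\geq r\geq1$ and all polarizations in two situations: for every effective $L$ on every Hirzebruch surface, and for every nef $L$ on every smooth projective toric surface. We also show that it fails, with $r=n=2$ and $L$ nef and big, on the blow-up of the plane at $14$ general points. The main tool is a Frobenius splitting of a moduli space of 1-dimensional sheaves which is compatible with the moduli spaces attached to smaller Newton polygons.
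\end{abstract}
\maketitle

\section{Introduction.}
Throughout, $X$ is a smooth projective rational surface over $\bc$ and $H$ is an ample divisor with $K_X.H<0$. On a toric surface every ample divisor has this property.

Let $\wrn$ be the moduli space of $H$-semistable sheaves of class $\crn:=r[\mo_X]-n[\mo_x]$. For an effective line bundle $L$, let $M(L,0)$ be the moduli scheme of semistable 1-dimensional sheaves with determinant $L$ and Euler characteristic $0$. Each of the two classes gives a determinant line bundle on the moduli space of the other. These are $\lambda_{\crn}(L)$, defined on an open subset $\wrn^L$ containing the stable locus, and $\z^r(n)$ on $M(L,0)$. Their external product has a natural section, which gives the strange duality map
\begin{equation}\label{sd}
SD_{\crn,L}:H^0(\wrn^L,\lambda_{\crn}(L))^{\vee}\ra H^0(M(L,0),\z^r(n)).
\end{equation}
Le Potier's conjecture, in the form given by Yuan \cite[Conjecture/Question 2.6]{Y1}, asks whether (\ref{sd}) is bijective whenever both spaces are non-empty. The space $\wrn$ is empty unless $n\geq r$ or $n=0$, and it is a point if $n=0$ (see \cite[\S2]{Y2}, and Remark \ref{nzero} for that case).

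We answer the question completely on Hirzebruch surfaces.

\begin{thm}[Corollary \ref{hirz}]\label{intro1}
Let $X=\Sigma_e$ with $e\geq0$, with any polarization. Then $SD_{\crn,L}$ is an isomorphism for all $n\geq r\geq1$ and all nontrivial effective $L$.
\end{thm}

Here $L$ need not be nef, and $M(L,0)$ need not have the expected dimension $L^2+1$. For nef $L$ we can treat surfaces of arbitrary Picard number.

\begin{thm}[Theorem \ref{main}]\label{intro2}
Let $X$ be any smooth projective toric surface, with any polarization. Then $SD_{\crn,L}$ is an isomorphism for all $n\geq r\geq1$ and all nontrivial nef $L$.
\end{thm}

In both cases we also prove that $M(L,0)$ is reduced. For rational surfaces in general the answer to the question is negative.

\begin{thm}[Proposition \ref{counter}]\label{intro3}
On the blow-up of $\p^2$ at $14$ general points there are a polarization with $K_X.H<0$ and a nef and big $L$ such that both moduli spaces are non-empty and integral, and $SD_{c^2_2,L}$ is not surjective.
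\end{thm}

We do not decide the question for non-nef $L$ on arbitrary toric surfaces, nor for non-toric surfaces with $-K_X$ effective.

The closest earlier results are Yuan's. Write $L=aG+bF$ on $\Sigma_e$, with $F$ a fiber and $G^2=-e$. Theorem 1.1 of \cite{Y1} is the case $r=n=2$ of Theorem \ref{intro1} under one of the following assumptions: $\min\{a,b\}\leq1$; or $e\neq1$ and $L$ is ample; or $e=1$ and $b\geq a+[a/2]$. The sequel \cite{Y2} relates $SD_{c^r_r,L}$ to $SD_{c^{r-1}_r,L}$ and settles cases of small genus in ranks $2$ and $3$. On $\p^2$ it is shown in \cite{Y3}, using quiver semi-invariants, that (\ref{sd}) is always injective, and bijective if $n\in\{r,r+1\}$ or $\deg L\leq3$. Other rank $2$ cases are in \cite{Da}, \cite{Abe} and \cite{GY}. For pairs of classes of positive rank on rational surfaces see \cite{BGJ} and \cite{GL}.

Our proof treats all toric surfaces together. A lattice polygon $P$ determines a moduli space $M(P)$ of 1-dimensional sheaves, and $P\subset P'$ gives a closed embedding $M(P)\subset M(P')$. We prove an extension theorem for sections of $\z^r(n)$ along such embeddings (Proposition \ref{ext}). It reduces both surjectivity and injectivity of (\ref{sd}) to statements about very large triangles, where they follow from the invariant theory of two matrices.

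The extension theorem uses the Frobenius splitting method of Mehta and Ramanathan (\cite{MR}, \cite{BK}). The volume form behind the splitting is suggested by the integrable systems of Goncharov and Kenyon \cite{GK}, and we study it through Viro's degenerations \cite{Vi}. Splittings of moduli spaces over Poisson surfaces have also been constructed by Peng \cite{Pe}; we do not use them.

In \S\ref{pre} we construct the embeddings and collect what is needed about $\wrn$. The extension theorem is proved in \S\ref{svol} and \S\ref{sext}, and the main theorem in \S\ref{ssch}--\S\ref{sinj}. We apply it to Hirzebruch surfaces in \S\ref{sapp}. The counterexample is in \S\ref{scount}.

\medskip
\noindent\emph{Notations.}
\begin{itemize}
\item $\bt$ is a fixed 2-dimensional torus, with characters $y^w$, $w\in\bz^2$. A \emph{toric surface} is a smooth projective toric compactification of $\bt$.
\item $D_i$ are the boundary curves of a toric surface in cyclic order, $u_i$ are the primitive generators of the rays, and $\ms_i:=\mo_{D_i}(-1)$.
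\item A \emph{polygon} is the convex hull of finitely many lattice points; it may be a segment or a point. A \emph{rectangle} is a 2-dimensional polygon which is a product of two intervals in some basis of $\bz^2$.
\item $\chi(\mf,\mg)=\sum(-1)^i\dim\Ext^i(\mf,\mg)$.
\end{itemize}

\section{Preliminaries.}\label{pre}

\subsection{Determinant line bundles and theta functions.}
We follow \cite[\S2.2]{Y1}. The morphism $\pi:M(L,0)\ra|L|$ sends a sheaf to its Fitting support. The line bundle $\z$ is the determinant line bundle of $[\mo_X]$, and its canonical section $\vartheta$ vanishes at the sheaves with $H^0\neq0$. The determinant line bundle of $\crn$ is $\z^r(n):=\z^{\otimes r}\otimes\pi^*\mo(n)$. By convention $M(\mo_X,0)$ is a point.

Let $\me$ be torsion-free of class $\crn$ and let $\mf\in M(L,0)$. In families, $R\Gamma(\me\otimes\mf)$ is locally given by a square matrix. Its determinant $\sigma(\me,\mf)$ is the section defining (\ref{sd}). It is multiplicative in short exact sequences.

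We use the following theorem of \'Alvarez-C\'onsul and King.

\begin{thm}[{\cite[\S7]{AK}}]\label{ack}
Fix a very ample $\mo_X(1)$, and let $M$ be the moduli scheme of semistable sheaves with a given Hilbert polynomial. For $m\gg l\gg0$ there are vector spaces $U_0,U_1$ such that the theta functions
\[\theta_\delta(\mf)=\det\Hom(\delta,\mf),\qquad\delta:U_1\otimes\mo_X(-m)\ra U_0\otimes\mo_X(-l),\]
define a closed embedding of the scheme $M$ into a projective space.
\end{thm}

Since $\theta_{\delta\oplus\delta'}=\theta_\delta\theta_{\delta'}$, the pair $(U_0,U_1)$ may be replaced by any multiple. For $M(L,0)$ we have $l\dim U_0=m\dim U_1$, whatever $L$ is. So one choice of $l,m,U_0,U_1$ serves for any finite set of line bundles $L$.

Call a torsion-free sheaf on a toric surface \emph{admissible} if its restriction to each $D_i$ is a trivial bundle. Such a sheaf is locally free along the boundary. A bundle which is trivial on a $(-1)$-curve descends to the contraction. Hence pull-back and push-forward identify the admissible sheaves on any two toric surfaces.

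\begin{lemma}\label{theta}
\begin{enumerate}
\item For $\mg\in M(L',0)$, the morphism $M(L,0)\ra M(L\otimes L',0)$, $\mf\mapsto\mf\oplus\mg$, is a closed embedding.
\item An extension of two flat families of semistable 1-dimensional sheaves with $\chi=0$ has the same classifying morphism as their direct sum.
\item $\z$ is $\pi$-ample.
\item If $X$ is toric and $\mf\in M(L,0)$, there is a nonzero admissible vector bundle $\me$ with $R\Gamma(\me\otimes\mf)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Theta functions are multiplicative in extensions, which gives (2). For general $\delta$ we have $\theta_\delta(\mg)\neq0$, and the general $\theta_\delta$ span all the others. So the embedding of Theorem \ref{ack} factors through the morphism in (1), which gives (1).

The class of $U_0^\vee(l)-U_1^\vee(m)$ is $c^{r'}_{n'}$ for some $r'>0$. Thus $\z^{r'}(n')$ is ample, which gives (3). For (4), arrange that $r'\geq2$, so that $\delta^\vee$ is surjective for general $\delta$. For general $\delta$ the function $\theta_\delta$ vanishes neither at $\mf$ nor at any $\ms_i$. Take $\me=\ker\delta^\vee$.
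\end{proof}

\subsection{The spaces $M(L,0)$ on toric surfaces.}

\begin{lemma}\label{blow}
Let $\mu:\widetilde X\ra X$ be a morphism of toric surfaces extending the identity of $\bt$. Then $\mu_*$ defines a closed embedding $M(\widetilde L,0)\ra M(\mu_*\widetilde L,0)$, where $\mu_*\widetilde L$ is the push-forward of the divisor class. If $\widetilde L=\mu^*L$, it is an isomorphism with inverse $\mu^*$.
\end{lemma}
\begin{proof}
We may assume that $\mu$ contracts one curve $D$; put $\ms=\mo_D(-1)$. A sheaf of dimension $\leq1$ with $\chi=0$ is semistable as soon as its tensor product with some bundle with $c_1=0$ has no sections, because then all its subsheaves have $\chi\leq0$.

Let $\mf$ be semistable on $\widetilde X$, and take $\mu^*\me$ as in Lemma \ref{theta}(4). Then $R\mu_*\mf\otimes\me$ is acyclic. Since $R^1\mu_*\mf$ has finite support, the Leray spectral sequence shows that it is zero and that $\mu_*\mf$ is semistable. Conversely let $\mf$ be semistable on $X$. Pulling back a locally free resolution of length one shows that $L\mu^*\mf$ is a sheaf, and it is semistable by the same criterion. So both functors preserve flat families and induce morphisms, and $\mu_*\mu^*=\mathrm{id}$.

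Now let $\mf$ be a family on $\widetilde X$. The cone of $\mu^*\mu_*\mf\ra\mf$ is killed by $R\mu_*$, so it is $\ms\boxtimes N$ for a perfect complex $N$ on the base. Locally $N=[N_1\ra N_0]$, with $N_j$ free of rank $k_j$ in degree $-j$. Pulling back along $N_0\ra N$ gives a family $\mg$ and exact sequences
\[0\ra\mu^*\mu_*\mf\ra\mg\ra\ms\boxtimes N_0\ra0,\qquad 0\ra\ms\boxtimes N_1\ra\mg\ra\mf\ra0.\]
By Lemma \ref{theta}(2), for suitable large $k_0,k_1$ the morphisms $\mf\mapsto\mf\oplus\ms^{k_1}$ and $\mf\mapsto\mu^*\mu_*\mf\oplus\ms^{k_0}$ coincide. The first is a closed embedding and the second factors through $\mu_*$. Hence $\mu_*$ is a closed embedding.
\end{proof}

For an invariant divisor $A=\sum a_iD_i$ on a toric surface $X$, put
\[M(A):=M(\mo_X(A),0),\qquad P_A:=\{w\mid\langle w,u_i\rangle\geq-a_i\text{ for all }i\}.\]
On $\bt$ the support of a sheaf has an equation $\sum_{w\in P_A\cap\bz^2}c_wy^w=0$. We regard the coefficients $c_w$ as sections of $\pi^*\mo(1)$.

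For invariant divisors on possibly different toric surfaces, write $A\leq A'$ if this holds after pull-back to a common toric surface. Writing $A'-A=\sum k_iD_i$ there, the morphism $\mf\mapsto\mf\oplus\bigoplus\ms_i^{k_i}$ gives a closed embedding
\[M(A)\subset M(A')\]
by Lemmas \ref{theta} and \ref{blow}. These embeddings are transitive and independent of the common surface, because $\mu_*$ kills the $\ms_i$ of contracted curves and preserves the others. They are compatible with $\z$, $\vartheta$ and the $c_w$.

A polygon $P$ is $P_A$ for a nef divisor $A=A_P$, unique up to pull-back. We write $M(P):=M(A_P)$. Thus $P\subset P'$ gives $M(P)\subset M(P')$.

Let $A$ be nef on $X$ and let $\gamma$ be a 2-dimensional cone of the fan, with corresponding vertex $w_\gamma$ of $P_A$. Denote by $T_\gamma(d)$ the triangle with vertices $w_\gamma$, $w_\gamma+dv_1$, $w_\gamma+dv_2$, where $v_1,v_2$ is the basis generating $\gamma^\vee$. It contains $P_A$ for $d\gg0$. The scheme $M(T_\gamma(d))\cong M(\mo_{\p^2}(d),0)$ is integral \cite{LP}.

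\begin{lemma}\label{meet}
Let $A$ be an invariant divisor on $X$ and let $A\leq A_j\leq A'$ for $j=1,2$. Suppose that on each ray of $X$ the coefficient of $A$ is the minimum of those of $A_1$ and $A_2$. Then $M(A)=M(A_1)\cap M(A_2)$ as subsets of $M(A')$.
\end{lemma}
\begin{proof}
Work on a common toric surface $\mu:\widetilde X\ra X$ and put $\widetilde A=\min(A_1,A_2)$. A polystable sheaf lies in $M(A_j)$ if and only if, for each $i$, the multiplicity of $\ms_i$ in it is at least the coefficient of $D_i$ in $A'-A_j$. So the intersection is $M(\widetilde A)$. We have $\mu_*\widetilde A=A$, and the closed embedding $\mu_*$ is a retraction of $M(A)\subset M(\widetilde A)$. Hence $M(A)=M(\widetilde A)$.
\end{proof}

\subsection{Framed sheaves and traces.}
Let $y_j=x_j/x_0$ be affine coordinates on $\p^2$. Let $\km(r,n)$ be the moduli space of torsion-free sheaves of class $\crn$ with a trivialization on the line $x_0=0$. By \cite[Chapter 2]{Na} it is the quotient by $GL_n$ of the stable solutions of
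\begin{equation}\label{adhm}
[Y_1,Y_2]+IJ=0,
\end{equation}
where $Y_1,Y_2$ are $n\times n$ matrices, $I$ is $n\times r$ and $J$ is $r\times n$. It is smooth and irreducible. We have $H^0(\me)=\ker I$, and $x_0,x_1,x_2:H^1(\me(-2))\ra H^1(\me(-1))$ are given by $1,Y_1,Y_2$.

The scheme defined by (\ref{adhm}) is reduced, by \cite{GG} for $r=1$ and by \cite[Theorem 1.2]{CB1} for $r\geq2$. Its affine quotient is normal \cite{CB2}, and $\km(r,n)$ is a resolution of this quotient. So they have the same regular functions. Put
\[\sA_{r,n}:=H^0(\km(r,n),\mo)^{GL_r}.\]

For a pair $B=(B_1,B_2)$ of $d\times d$ matrices, let $\mf_B$ be the cokernel of
\[x_0-x_1B_1-x_2B_2:\mo_{\p^2}(-2)^d\ra\mo_{\p^2}(-1)^d.\]
By Beilinson's resolution these sheaves make up the open subset $\{\vartheta c_0\neq0\}$ of $M(\mo_{\p^2}(d),0)$. Trivialize $\z^r(n)$ there by $\vartheta^rc_0^n$. Tensoring the resolution with $\me\in\km(r,n)$ gives
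\begin{equation}\label{detf}
\sigma(\me,\mf_B)/\sigma(\me,\mf_0)=\det(1-B_1\otimes Y_1-B_2\otimes Y_2).
\end{equation}

Let $\sN$ be the polynomial ring on symbols $p_v$, where $v$ runs over the non-empty cyclic words in $y_1,y_2$. It is graded by length, and $p_v\mapsto\tr v(Y_1,Y_2)$ maps it to $\sA_{r,n}$. The right side of (\ref{detf}) is the image of the formal series
\[\Delta_B:=\exp\Big(-\sum_{v}\frac{\tr v(B_1,B_2)}{|v|}\,p_v\Big),\]
where the sum is over all non-empty words. Clearly $\Delta_{B\oplus B'}=\Delta_B\Delta_{B'}$.

For a noncommutative polynomial $h=\sum h_vv$ without constant term, let $e_j(h)\in\sN$ be the expression for $\tr\Lambda^jh$ in terms of traces of powers of $h$. The usual linearization trick gives a pair $B(h)$, depending affine-linearly on $h$ of degree $\leq k$, such that
\begin{equation}\label{lin}
\Delta_{B(th)}=\sum_j(-t)^je_j(h)=\det(1-th).
\end{equation}
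Namely, index rows and columns by the words of length $<k$. Let $B_1y_1+B_2y_2$ have the entry $y_j$ in position $(v,vy_j)$ and the entry $\sum_jh_{vy_j}y_j$ in position $(v,\emptyset)$. Then (\ref{lin}) follows by taking a Schur complement.

\begin{lemma}\label{trace}
\begin{enumerate}
\item $\sA_{r,n}=\sN/\sJ$, where the homogeneous ideal $\sJ$ is generated by the $e_{n+1}(h)$, with $h$ as above, and the $e_{r+1}(h'[y_1,y_2])$, with $h'$ any noncommutative polynomial.
\item The functions (\ref{detf}), for $B$ of all sizes, span $\sA_{r,n}$. The truncations of the $\Delta_B$ span $\sN/\sN_{>k}$ for each $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Taking $GL_r$-invariants first, we see that $\sA_{r,n}$ is the ring of $GL_n$-invariants in $\bc[Y_1,Y_2]$ modulo the $(r+1)$-minors of $[Y_1,Y_2]$. By the theorems of Procesi and Razmyslov \cite{Pr}, $\bc[Y_1,Y_2]^{GL_n}$ is the quotient of $\sN$ by the $e_{n+1}(h)$.

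An invariant in the ideal of minors has the form $\tr(\Lambda^{r+1}[Y_1,Y_2]\circ\Phi)$, where $\Phi$ is a covariant with values in $\operatorname{End}((\bc^n)^{\otimes(r+1)})$. By the first fundamental theorem, $\Phi$ is a combination, with invariant coefficients, of tensor products of words composed with permutations. The resulting traces are polarizations of $e_{r+1}(h'[y_1,y_2])$. This proves (1).

Each of the two spans in (2) is a subalgebra, and it contains every $p_v=e_1(v)$ by (\ref{lin}).
\end{proof}

\subsection{Some properties of $\wrn$.}
Let $X$ be toric and let $n\geq r\geq1$. A 2-dimensional cone $\gamma$ gives a chart $\mathbb{A}^2\subset X$. By blowing up and down outside the chart, we identify $[\km(r,n)/GL_r]$ with the open stack of torsion-free sheaves of class $\crn$ on $X$ which are trivial on each $D_i$ disjoint from the chart.

Call a sheaf of class $\crn$ \emph{good} if it is $H$-semistable and all its subsheaves of slope $0$ have $c_1=0$. Good sheaves define points of $\wrn^L$ for every $L$. The dimension count below is similar to those in \cite[\S2]{Y2}.

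\begin{lemma}\label{wlem}
The space $\wrn$ is integral. For each $\gamma$, the good sheaves form a dense open subset $\km'\subset\km(r,n)$ which dominates $\wrn$, and $H^0(\km',\mo)^{GL_r}=\sA_{r,n}$.
\end{lemma}
\begin{proof}
For any polarization $H$, let $\kw_H$ be the stack of slope-semistable sheaves of class $\crn$ with $H^0=0$. It is smooth of dimension $r(2n-r)$ and contains the $H$-semistable sheaves.

Consider extensions $0\ra\me_1\ra\me\ra\me_2\ra0$ of slope-semistable sheaves of slope $0$, with ranks $r_1,r_2$ and $c_1(\me_1)=\xi$. All groups $\Ext^2(\me_i,\me_j)$ vanish. So for fixed classes the sheaves $\me$ which occur have codimension at least
\begin{equation}\label{cod}
-\chi(\me_1,\me_2)=-r_2\,\chi(\me_1,\mo_X)+r_1(r_2-\chi(\me_2))-\xi^2.
\end{equation}

Suppose that $\me\in\kw_H$ has a slope-stable factor with $c_1\neq0$, and take $\me_1$ slope-stable. Then $\chi(\me_1,\mo_X)\leq0$: indeed $\Ext^2(\me_1,\mo_X)=0$, and $\Hom(\me_1,\mo_X)=0$ unless $\me_1$ is the ideal of a non-empty finite scheme. Also $\chi(\me_2)\leq h^0(\me_2)\leq r_2-k$, where $k$ is the number of slope-stable factors of $\me_2$ with $c_1\neq0$. If $\xi=0$ then $k\geq2$. If $\xi\neq0$ then $k\geq1$ and $\xi^2<0$. In both cases (\ref{cod}) is at least $2$.

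Suppose next that all factors of $\me\in\kw_H$ have $c_1=0$, but $\me$ is not $H$-semistable. Take for $\me_1$ the maximal destabilizing subsheaf. Then $\chi(\me_1,\mo_X)=\chi(\me_1)\leq0$ and $\chi(\me_2)<0$, so (\ref{cod}) is again at least $2$. Hence the sheaves which are not good have codimension $\geq2$ in $\kw_H$.

A sheaf in $\kw_{H'}\setminus\kw_H$ lies in $\kw_{H''}$ for some polarization $H''$ on the segment from $H'$ to $H$ for which it has a subsheaf of slope $0$ with $c_1\neq0$ (see \cite[\S4.C]{HL}). So all the $\kw_H$ agree outside codimension $2$. One of them is irreducible, by \cite{DLP} if $X=\p^2$ and otherwise by \cite{Wa}, which applies when $H.(K_X+F)<0$ for the fiber $F$ of a ruling. Hence all are irreducible.

There is an ample effective divisor $H'$ supported outside the chart. Every sheaf of $\km(r,n)$ is trivial on its components, hence slope-semistable for $H'$. Therefore $\km'$ has a complement of codimension $\geq2$ in the non-empty open set $\{H^0=0\}\subset\km(r,n)$, and it dominates $\wrn$. If $n>r$, the locus $H^0\neq0$ has codimension $\geq n-r+1\geq2$, by (\ref{cod}) with $\me_1=\mo_X$. If $n=r$, then $\{H^0=0\}$ is the locus where $I$ is invertible. This is the space of all pairs $(Y_1,Y_2)$, and its invariants are generated by traces. In both cases the last assertion follows.
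\end{proof}

We denote by $W^o$ the stack of good admissible sheaves of class $\crn$. In $\km(r,n)$ admissibility means $\det Y_1\det Y_2\neq0$. So $W^o$ is dense and open in $[\km(r,n)/GL_r]$, for every chart of every toric surface.

\section{Main result on $SD_{\crn,L}$.}\label{mare}

\subsection{A volume form.}\label{svol}
Let $R$ be a rectangle, so that $M(R)$ is a moduli space on $\p^1\times\p^1$. By \cite[Corollary 3.19]{Y1} it is integral and normal. By the same result, $\pi$ is an isomorphism if $R$ has a side of length one, and otherwise the sheaves on non-integral curves have codimension $\geq2$. In the second case the line bundles on integral curves have a complement of codimension $\geq2$, because compactified Jacobians of integral locally planar curves are irreducible \cite{AIK}.

At a line bundle on an integral curve $C=\{f=0\}$, the map $\pi$ is smooth with relative cotangent space $H^0(\omega_C)$. For each interior lattice point $w$ of $R$ put
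\[\eta_w:=\operatorname{Res}_C\ \frac{c_wy^w}{f}\,\frac{dy_1}{y_1}\wedge\frac{dy_2}{y_2}\ \in H^0(\omega_C).\]
Fix a lattice point $w_0\in R$, and define a rational top form on $M(R)$ by
\[\Omega:=\bigwedge_{w\text{ interior}}\eta_w\ \otimes\bigwedge_{w\in R\cap\bz^2,\ w\neq w_0}d\log(c_w/c_{w_0}).\]
Up to sign it does not depend on $w_0$. The $\eta_w/c_w$ are a basis of $H^0(\omega_C)$, so
\begin{equation}\label{divo}
\dv\Omega=-\sum_{w\in\partial R\cap\bz^2}\dv(c_w).
\end{equation}

For a 2-dimensional polygon $P$, the general curve of $|A_P|$ is smooth and connected. Let $Z_P\subset M(P)$ be the closure of the locus of line bundles on such curves, with its reduced structure.

\begin{lemma}\label{viro}
Let $P\subsetneq R$ be a 2-dimensional polygon. There are a smooth variety $V$, a dominant generically finite morphism $V\ra M(R)$, and a prime divisor $V_0\subset V$ dominating $Z_P$, such that the pull-back of $\Omega$ has a simple pole along $V_0$.

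If $P$ is a unimodular triangle, the residue is a nonzero constant multiple of $d\log z_1\wedge\dots\wedge d\log z_N$ for a transcendence basis $z_i$ of $\bc(V_0)$.
\end{lemma}
\begin{proof}
\emph{Step 1: the curves.} Order the lattice points of $R\setminus P$ as $v_1,v_2,\dots$, so that $v_k$ is not in the convex hull of $P,v_1,\dots,v_{k-1}$. Give them rapidly increasing heights. This defines a convex piecewise affine function $\nu\geq0$ on $R$ with zero set $P$, which we scale to have integral slopes. Its cells $\tau$ are $P$ and some triangles, and every $v_k$ is a vertex. So no cell other than $P$ has an interior lattice point.

Put $c_w=t^{\nu(w)}\bar c_w$. Here $w_0\in P$, $\bar c_{w_0}=\bar c_{v_1}=1$, and the other $\bar c_w$ are independent variables. Let $O$ be the discrete valuation ring of the divisor $t=0$. Its fraction field is finite over the function field of $|A_R|$, and
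\[\bigwedge d\log(c_w/c_{w_0})=\pm\nu(v_1)\,\frac{dt}t\wedge\bigwedge d\log\bar c_w.\]

The polyhedron lying above the graph of $\nu$ defines a toric degeneration with reduced central fiber $\bigcup X_\tau$. In it, the equation $\sum c_wy^w=0$ defines a family of curves $\mathcal C$ over $O$. The central fiber $\mathcal C_0$ is nodal, and its components are the smooth curves
\[C_\tau=\Big\{f_\tau:=\sum_{w\in\tau}\bar c_wy^w=0\Big\}\subset X_\tau.\]
The curve $C_P$ is the generic curve of $|A_P|$, and the other $C_\tau$ are rational.

\emph{Step 2: the differentials.} The form $d\log y_1\wedge d\log y_2$ generates the relative dualizing sheaf of the toric degeneration, except for simple poles on the horizontal boundary. For $w$ interior, the section $t^{\nu(w)}y^w$ vanishes on that boundary. So $\eta_w$ extends to a section of $\omega_{\mathcal C/O}$.

Suppose that $\sum\beta_w\eta_w=0$ on $\mathcal C_0$, and put $\beta_w=0$ for $w\in\partial R$. For each cell, $\sum_{w\in\tau}\beta_w\bar c_wy^w$ is then a scalar multiple of $f_\tau$. So $\beta$ is constant on the lattice points of each cell, and hence is zero. Therefore the $\eta_w$ form a basis of $H^0(\omega_{\mathcal C/O})$.

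\emph{Step 3: the sheaves.} Let $X$ be a toric surface carrying both $A_P$ and $A_R$. By stable reduction for maps, after a finite extension of $O$ there is a nodal model $\mathcal C'\ra\mathcal C$ on which the inclusion of the generic fiber extends to a morphism $j:\mathcal C'\ra X$. The new components are smooth rational curves, and $H^0(\omega)$ is unchanged. The cycle $j_*\mathcal C'_0$ is $C_P+(A_R-A_P)$. So all components other than $C_P$ map into the boundary.

Number the components of $\mathcal C'_0$ as $C_1,C_2,\dots$. Let $\xi$ be the generic line bundle on $\mathcal C'_0$ with
\[\deg\xi|_{C_k}=g(C_k)-1+\#\big(C_k\cap(C_1\cup\dots\cup C_{k-1})\big).\]
It is an iterated extension of a generic line bundle $\xi_P$ of degree $g(C_P)-1$ on $C_P$ and of the sheaves $\mo(-1)$ on the other components. The derived push-forward of such an $\mo(-1)$ is zero or a direct sum of copies of some $\ms_i$. Hence $Rj_*\xi$ is a semistable sheaf, and its class in $M(R)$ is the image of $\xi_P\in M(P)$.

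The relative Picard space of $\mathcal C'/O$ is smooth over $O$. Take for $V$ a smooth model of an \'etale neighborhood of the point $\xi$ which carries a Poincar\'e bundle, and for $V_0$ the divisor lying over $t=0$. After shrinking $V$, push-forward by $j$ gives the required morphism. By Step 2, $\bigwedge\eta_w$ generates the relative canonical bundle. With Step 1 this shows that $\Omega$ has a simple pole along $V_0$.

If $P$ is a unimodular triangle, then so is every cell. On each $C_\tau$, the form $\eta_w$ is then zero or, up to sign, $d\log$ of the ratio of two terms of $f_\tau$. So its residues at the nodes are integers. Thus $\bigwedge\eta_w$ is a nonzero integral multiple of the standard invariant form on the torus $\Pic^0(\mathcal C'_0)$. This gives the last assertion.
\end{proof}

\subsection{Extension of sections.}\label{sext}

\begin{prop}\label{ext}
Let $P_1,P_2$ be 2-dimensional polygons in a rectangle $R$. Put $Z_j=Z_{P_j}\subset M(R)$ and $\Xi=\partial R\cap P_1\cap P_2\cap\bz^2$.
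\begin{enumerate}
\item The scheme $Z_1\cap Z_2$ is reduced. For $w\in\Xi$, the section $c_w$ does not vanish identically on any of its irreducible components.
\item Suppose $\#\Xi\geq2$, and let $Z$ be $Z_1\cup Z_2$ or $Z_1\cap Z_2$. Then
\[H^0(M(R),\z^r(n))\ra H^0(Z,\z^r(n))\]
is surjective for all $r\geq1$ and all $n\in\bz$.
\end{enumerate}
\end{prop}
\begin{proof}
Spread out all the data, including those of Lemma \ref{viro} for $P_1$, $P_2$ and a unimodular triangle, over a finitely generated subring of $\bc$. (If $P_j=R$, nothing is needed for $Z_j$.) After localizing the ring, we may assume that the fibers of $M(R)$ are geometrically integral and normal, that $\z$ is $\pi$-ample, that the maps $V\ra M(R)$ are separable, and that (\ref{divo}) and Lemma \ref{viro} hold on each fiber. By generic flatness and base change, it suffices to prove the proposition on the closed fibers. So we work over a finite field of characteristic $p$. No modular interpretation of these fibers is used.

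Let $\mathsf C$ be the Cartier operator on rational top forms \cite[\S1.3]{BK}. It is additive and satisfies $\mathsf C(x^p\omega)=x\,\mathsf C(\omega)$. It preserves regular forms on smooth varieties, commutes with separable pull-back and with residues along simple poles, and fixes products of $d\log$ forms.

Let $b$ be a product of $k\geq0$ distinct sections $c_w$ with $w\in\Xi$. For any line bundle $\mathcal L$ define
\[\psi_b:\mathcal L^p\otimes\pi^*\mo(k(p-1))\ra\mathcal L,\qquad\psi_b(x)=\frac{\mathsf C(x\,b\,\Omega)}{b\,\Omega}.\]
This map takes regular sections to regular sections. Indeed, by (\ref{divo}), near a smooth point $b\,\Omega=\omega/h$ with $\omega$ a local generator and $h$ regular. Then $\psi_b(x)=\mathsf C(xh^{p-1}\omega)/\omega$, and normality takes care of the singular points.

In particular $\kappa:=\mathsf C(\Omega)/\Omega$ is a constant. It is nonzero, because $\mathsf C$ does not kill the residue described in Lemma \ref{viro}. We have
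\begin{equation}\label{split}
\psi_b(b^{p-1}x^p)=\kappa x.
\end{equation}

The map $\psi_b$ preserves the ideal of $Z_j$. To see this, note that $b$ is not identically zero on $Z_j$, so $b\,\Omega$ has a simple pole along the corresponding divisor $V_0$. If $x$ vanishes on $Z_j$, then $x\,b\,\Omega$ is regular along $V_0$, and so is its image under $\mathsf C$. Hence $\psi_b(x)$ vanishes on $V_0$, and therefore on $Z_j$. Consequently $\psi_b$ preserves the ideals of $Z_1\cap Z_2$ and $Z_1\cup Z_2$.

Let $\mathcal I$ be the ideal of $Z_1\cap Z_2$. By (\ref{split}) with $b=1$, if $x^p\in\mathcal I$ then $x\in\mathcal I$. So $\mathcal I$ is radical. If $c_w\in\mathcal I$ at the generic point of a component, then $\kappa=\psi_{c_w}(c_w^{p-1})\in\mathcal I$ there, which is absurd. This proves (1).

For (2), first let $f$ be a section of $\z^r|_Z$ over an affine open subset of $|A_R|$. As $\z$ is $\pi$-ample, $f^{p^s}$ extends to $M(R)$ over this open set for $s\gg0$. Applying $\psi_1$ to the extension $s$ times, we obtain an extension of a nonzero multiple of $f$. So $\pi_*\z^r\ra\pi_*(\z^r|_Z)$ is surjective, and (2) holds for $n\gg0$ by Serre vanishing.

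Now we descend on $n$. Suppose that (2) holds for $n+1$, and let $f\in H^0(Z,\z^r(n))$. Choose distinct $w_1,w_2\in\Xi$ and put $b=c_{w_1}c_{w_2}$. Extend $c_{w_j}f$ to $g_j\in H^0(M(R),\z^r(n+1))$. The section $g_1^{p-1}g_2\,c_{w_2}^{p-2}$ restricts to $b^{p-1}f^p$ on $Z$. So by (\ref{split})
\[\kappa^{-1}\psi_b\big(g_1^{p-1}g_2\,c_{w_2}^{p-2}\big)\in H^0(M(R),\z^r(n))\]
extends $f$.
\end{proof}

\subsection{On the schemes $M(A)$.}\label{ssch}

\begin{prop}\label{irr}
For every 2-dimensional polygon $P$, the space $M(P)$ is irreducible. That is, $M(P)_{red}=Z_P$.
\end{prop}
\begin{proof}
Let $A=A_P$ be defined on $X$. We use induction on the number of rays of $X$.

Suppose that $D_i$ is a $(-1)$-curve. Let $P_1$ be the polygon of the push-forward of $A$ to the contraction of $D_i$. Let $\gamma$ be the cone spanned by $u_i,u_{i+1}$, and let $P_2=T_\gamma(d)\supset P$. By induction $M(P_1)$ and $M(P_2)$ are irreducible, so $M(P)=Z_{P_1}\cap Z_{P_2}$ as sets by Lemma \ref{meet}. Both polygons lie in the half-plane $\langle\cdot,u_{i+1}\rangle\geq-a_{i+1}$. So they lie in a rectangle $R$ with $w_\gamma\in\partial R$. By Proposition \ref{ext}(1), $c_{w_\gamma}\neq0$ at the general point of each component of $M(P)$. This means that the support avoids the point $D_i\cap D_{i+1}$.

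It therefore suffices to treat the open stack $\mathcal M$ of semistable sheaves whose support contains no $(-1)$-curve. By deformation theory, each component of $\mathcal M$ has dimension $\geq A^2$.

We use \cite[Theorem 1.2]{Y4}. It says that, for an integral curve $C$, the stack of pure sheaves with support $kC$ and given Euler characteristic has dimension at most $\frac12(k^2C^2+kC.K_X)$ if $C.K_X\leq0$, and at most $k^2(g_C-1)$ if $C.K_X>0$. Between pure sheaves with no common component $\Hom$ and $\Ext^2$ vanish. So for a reducible support these bounds add up, together with the pairwise intersection numbers.

Write the support of a sheaf in $\mathcal M$ as $C'+N$, where $N=\sum n_iD_i$ collects the curves with $D_i^2\leq-2$. All components of $C'$ are nef and $K_X$-negative, and $\dim|C'|=\frac12C'.(C'-K_X)$. So the sheaves with given $N$ form a family of dimension at most
\begin{align*}
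&\dim|C'|+\tfrac12C'.(C'+K_X)+C'.N-\sum n_i^2+\sum n_in_{i+1}\\
&\qquad=A^2-A.N-\tfrac12\sum(n_i-n_{i+1})^2.
\end{align*}
Some $D_i$ has $D_i^2\geq-1$, so this is $<A^2$ if $N\neq0$. If $N=0$ and $C'$ is confined to a proper closed subset of $|A|$, the dimension is again $<A^2$. Hence each component of $\mathcal M$ dominates $|A|$, and the proposition follows.
\end{proof}

We introduce the following condition on an invariant divisor $A$ on $X$.

\begin{cond}[\CR]
There are 2-dimensional polygons $P_1,P_2$ in a rectangle $R$ such that
\begin{enumerate}
\item $A\leq A_{P_1}$, $A\leq A_{P_2}$, and on each ray of $X$ the coefficient of $A$ is the minimum of theirs;
\item $\partial R\cap P_1\cap P_2$ contains at least two lattice points.
\end{enumerate}
\end{cond}

Under \CR, Lemma \ref{meet} and Propositions \ref{ext} and \ref{irr} give an equality of schemes
\begin{equation}\label{mv}
M(A)_{red}=M(P_1)_{red}\cap M(P_2)_{red}.
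\end{equation}

\begin{lemma}\label{zono}
Let $A$ be a nontrivial nef divisor on $X$, and let $P=P_A$.
\begin{enumerate}
\item Let $m$ be a primitive vector such that $P$ is not contained in a line of direction $m$, and let $t\geq1$. Then $A$ satisfies \CR\ with the polygons $P+[0,tm]$ and $P+[0,-tm]$.
\item Let $m_1,\dots,m_k$ be primitive vectors spanning the lines $u_i^\perp$, and fix $d$. For $t\gg0$ and each $\epsilon\in\{\pm1\}^k$, the polygon
\[P_\epsilon:=P+\sum_j[0,t\epsilon_jm_j]\]
contains $T_\gamma(d)$ for some cone $\gamma$ of $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Adding $[0,\pm tm]$ raises $a_i$ by $\max\{0,\mp t\langle m,u_i\rangle\}$, and one of these two numbers is $0$. Take $R$ with two sides on the two supporting lines of $P$ of direction $m$. Each of them contains a lattice point of $P$.

(2) The dual of the cone spanned by the $\epsilon_jm_j$ is a closed cell of the arrangement of lines $\mathbb Ru_i$. So it lies in some 2-dimensional cone $\gamma$ of the fan. The cone spanned by the $\epsilon_jm_j$ then contains $\gamma^\vee$, and $w_\gamma\in P$.
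\end{proof}

If $P$ is a segment, we order the $m_j$ so that $m_1$ is not parallel to it. Then (1) applies at each of the $k$ steps leading from $P$ to the $P_\epsilon$.

\begin{coro}\label{red}
If $A$ satisfies \CR, in particular if $A$ is nontrivial and nef, then $M(A)$ is reduced and equals $M(P_1)\cap M(P_2)$.
\end{coro}
\begin{proof}
First let $A=A_P$ be nef, and take $d$ so large that every $T_\gamma(d)$ contains $P$. Applying (\ref{mv}) repeatedly gives $M(P)_{red}=\bigcap_\epsilon M(P_\epsilon)_{red}$ as schemes. For each $\epsilon$ there is a $\gamma$ with $M(P)\subset M(T_\gamma(d))\subset M(P_\epsilon)_{red}$, because $M(T_\gamma(d))$ is reduced. So $M(P)$ is reduced.

In general $M(A)$ is a subscheme of $M(P_1)\cap M(P_2)$, which is $M(A)_{red}$ by the nef case and (\ref{mv}).
\end{proof}

\subsection{On surjectivity.}\label{ssur}
From now on $n\geq r\geq1$.

\begin{prop}\label{surj}
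For every rectangle $R$, the sections $\sigma(\me,-)$ with $\me\in W^o$ span $H^0(M(R),\z^r(n))$.
\end{prop}
\begin{proof}
We may take $R=[0,a]\times[0,b]$. For $d\geq a+b$ let $T_d$ be the triangle with vertices $(0,0),(d,0),(0,d)$, so that $R\subset T_d\subset[0,d]^2$. Apply Proposition \ref{ext}(2) in the rectangle $[0,d]^2$ with $P_1=P_2=R$. It shows that each section on $M(R)$ extends to $M(T_d)=M(\mo_{\p^2}(d),0)$.

Dividing by $\vartheta^rc_0^n$, we view sections as rational functions. The group $\mathbb G_m$ which scales $(y_1,y_2)$ acts on them, compatibly with restriction. Let $f$ be an eigenvector on $M(R)$, and extend it to an eigenvector $f'$ on $M(T_d)$. Then $f'(\mf_B)$ is a conjugation-invariant polynomial in $B$. It is homogeneous of a degree $k$ which does not depend on $d$. Invariants of matrices are generated by traces, so there is a linear form $\ell$ on $\sN_k$ with
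\[f'(\mf_B)=\ell(\Delta_B)\qquad\text{for all $B$ of size $d$}.\]
Here $\ell$ is extended by zero to the other degrees. We claim that $\ell(\sJ)=0$ if $d$ was chosen large enough in terms of $k,r,n$.

By Lemma \ref{trace}, $\sJ_k$ is spanned by the degree $k$ parts of finitely many elements of the following two kinds.
\begin{enumerate}
\item[(i)] $e_{n+1}(h)\Delta_{B'}$. By density we may assume that $h$ has nonzero image $\bar h$ in the commutative polynomial ring.
\item[(ii)] $e_{r+1}(h)\Delta_{B'}$, with $h=h'[y_1,y_2]$.
\end{enumerate}
Choose $d$ at least as large as the size of each of the pairs $B(h)\oplus B'$, and pad $B'$ with zeros to reach size $d$.

For one such element, the map $t\mapsto\mf_{B(th)\oplus B'}$ extends to a morphism $\rho:\p^1\ra M(T_d)$. Put $\alpha=\deg\rho^*\z$ and $\beta=\deg\rho^*\pi^*\mo(1)$. The sections $\rho^*\vartheta$ and $\rho^*c_0$ can vanish only at $\infty$. So a section of $\z^{r'}(n')$ gives a polynomial in $t$ of degree $\leq r'\alpha+n'\beta$, with equality if the section does not vanish at $\rho(\infty)$. The support has the equation $(1-t\bar h)\det(1-y_1B_1'-y_2B_2')$. Hence $\beta=1$ in case (i) and $\beta=0$ in case (ii).

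By Lemma \ref{theta}(4) there is an admissible bundle $\me'$, of some class $c^{r'}_{n'}$, with $\sigma(\me',\rho(\infty))\neq0$. Let $Y_1',Y_2'$ be its matrices. By (\ref{detf}) and (\ref{lin}),
\[r'\alpha+n'\beta=\deg_t\det(1-th(Y_1',Y_2'))\leq\operatorname{rank}h(Y_1',Y_2').\]
In case (i) this rank is $\leq n'$, so $\alpha=0$. In case (ii) it is $\leq r'$ by (\ref{adhm}), so $\alpha\leq1$. Therefore
\[f'(\rho(t))=\sum_j(-t)^j\,\ell\big(e_j(h)\Delta_{B'}\big)\]
has degree $\leq n$ in case (i) and $\leq r$ in case (ii). This proves the claim.

Thus $\ell$ is a linear form on the degree $k$ part of $\sA_{r,n}$, which is a finite-dimensional space of functions on $\km(r,n)$. So $\ell$ is a combination of evaluations at points, and $f'$ is a combination of degree $k$ parts of the polynomials (\ref{detf}). The span of these polynomials is graded, as one sees by scaling $(Y_1,Y_2,I,J)$. Since $\km(r,n)$ is irreducible, the span does not change if $\me$ is restricted to $W^o$. So $f'$, and hence $f$, is a combination of the $\sigma(\me,-)$ with $\me\in W^o$.
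\end{proof}

\subsection{On injectivity.}\label{sinj}
Let $A$ be an effective invariant divisor satisfying \CR. Then $0\in P_A$, and $M(A)$ contains the point $o:=M(\{0\})$, represented by $\bigoplus\ms_i^{a_i}$. For $\me\in W^o$ we have $\sigma(\me,o)\neq0$. On the integral scheme $M(P)$, for any 2-dimensional $P\ni0$, let $s_\me$ be the multiple of $\sigma(\me,-)$ which equals $\vartheta^rc_0^n$ at $o$. These sections are compatible with all our embeddings, and by restriction they define $s_\me\in H^0(M(A),\z^r(n))$.

Multiplicativity of $\sigma$, applied to $M(A)\subset M(A')$ with $A'\geq A$ ample on $X$, shows that the section defining (\ref{sd}) satisfies
\begin{equation}\label{norm}
\sigma(\me,-)=\sigma(\me,o)\,s_\me\qquad\text{on }W^o\times M(A).
\end{equation}
Define a space of functions on $W^o$ by
\[\sT(A):=\{\me\mapsto\ell(s_\me)\mid\ell\in H^0(M(A),\z^r(n))^\vee\},\]
and put $\sT(P):=\sT(A_P)$. If $A\leq A'$ then $\sT(A)\subset\sT(A')$.

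\begin{lemma}\label{tmv}
Under \CR\ we have $\sT(A)=\sT(P_1)\cap\sT(P_2)$.
\end{lemma}
\begin{proof}
Put $\Gamma=H^0(M(R),\z^r(n))$. Let $K_1,K_2,K\subset\Gamma$ be the spaces of sections vanishing on $M(P_1)$, $M(P_2)$, $M(A)$ respectively. By Proposition \ref{surj} the map $\Gamma^\vee\ra\sT(R)$ is bijective. It identifies the three spaces in the lemma with the annihilators of $K$, $K_1$ and $K_2$. So we must show that $K=K_1+K_2$.

Let $f\in K$. By Corollary \ref{red}, $f|_{M(P_1)}$ and the zero section on $M(P_2)$ glue to a section on $M(P_1)\cup M(P_2)$. By Proposition \ref{ext}(2) it extends to some $f_2\in\Gamma$. Then $f_2\in K_2$ and $f-f_2\in K_1$.
\end{proof}

\begin{prop}\label{inj}
Let $A$ be a nonzero effective nef invariant divisor on $X$, and let $L=\mo_X(A)$. For every $g\in H^0(\wrn^L,\lambda_{\crn}(L))$, the function $g/\sigma(-,o)$ lies in $\sT(A)$.
\end{prop}
\begin{proof}
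Put $P=P_A$. For a 2-dimensional cone $\gamma$, let $o_\gamma\in M(A)$ be the point $M(\{w_\gamma\})$. It is a direct sum of sheaves $\ms_i$ with $D_i$ disjoint from the chart of $\gamma$. So $\sigma(-,o_\gamma)$ has no zeros on the corresponding $\km'$, and $g/\sigma(-,o_\gamma)\in\sA_{r,n}$ by Lemma \ref{wlem}.

By Lemma \ref{trace}(2) and (\ref{detf}), this function is a combination of the functions
\[\me\mapsto\sigma(\me,\mf_B)/\sigma(\me,o_\gamma),\qquad\mf_B\in M(T_\gamma(d)),\]
for $d\gg0$. Multiplying by $\sigma(\me,o_\gamma)/\sigma(\me,o)$, we get $g/\sigma(-,o)\in\sT(T_\gamma(d))$. This holds for every $\gamma$. So by Lemma \ref{zono}(2) the function lies in $\sT(P_\epsilon)$ for every $\epsilon$. By Lemma \ref{zono}(1) and repeated use of Lemma \ref{tmv}, we have $\bigcap_\epsilon\sT(P_\epsilon)=\sT(P)$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
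Let $X$ be a toric surface with any polarization, and let $L=\mo_X(A)$ with $A$ a nonzero effective invariant divisor. Assume that $A$ is nef, or that $A$ satisfies \CR\ with $A_{P_1}$ and $A_{P_2}$ defined on $X$. Then $M(L,0)$ is reduced, and $SD_{\crn,L}$ is an isomorphism for all $n\geq r\geq1$.
\end{thm}
\begin{proof}
In both cases \CR\ holds, and $M(A)=M(P_1)\cap M(P_2)$ is reduced by Corollary \ref{red}. By Proposition \ref{ext}(2) every section of $\z^r(n)$ on $M(A)$ extends to $M(R)$. So by Proposition \ref{surj} the $s_\me$ span $H^0(M(A),\z^r(n))$, and $SD_{\crn,L}$ is surjective.

Let $g$ be a section of $\lambda_{\crn}(L)$. We claim that $g/\sigma(-,o)\in\sT(A)$. If $A$ is nef, this is Proposition \ref{inj}. Otherwise write $A_{P_j}-A=\sum k_iD_i$, and apply that proposition to $A_{P_j}$ and the section $g\prod\sigma(-,\ms_i)^{k_i}$. This is allowed because its proof only uses the values of the section on good sheaves. We find $g/\sigma(-,o)\in\sT(P_j)$ for $j=1,2$, and Lemma \ref{tmv} gives the claim.

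By (\ref{norm}) there is thus a linear form $\ell$ with $g(\me)=\ell(\sigma(\me,-))$ on $W^o$. By Lemma \ref{wlem} this holds on all of $\wrn^L$. So the transpose of $SD_{\crn,L}$ is surjective, and $SD_{\crn,L}$ is injective.
\end{proof}

\subsection{Application to Hirzebruch surfaces.}\label{sapp}

\begin{coro}\label{hirz}
Let $X=\Sigma_e$ and $L=aG+bF$ with $a,b\geq0$, not both zero. Then $M(L,0)$ is reduced, and $SD_{\crn,L}$ is an isomorphism for all $n\geq r\geq1$ and all polarizations.
\end{coro}
\begin{proof}
If $a=0$ or $e=0$ then $L$ is nef, so assume $a,e\geq1$. Take the fan with rays $(1,0)$, $(0,1)$, $(-1,-e)$, $(0,-1)$. They correspond to a fiber $F_0$, a section disjoint from $G$, a fiber $F_\infty$, and $G$. Put $A=aG+bF_\infty$, so that
\[P_A=\{(i,j)\mid i\geq0,\ 0\leq j\leq a,\ i+ej\leq b\}.\]
For $t>ae$ the divisors $A+tF_0$ and $A+tF_\infty$ are ample, and their minimum is $A$. Their polygons $P_1,P_2$ lie in a rectangle $R$ with a side on the line $j=0$. If $b\geq1$, both contain $(0,0)$ and $(1,0)$. So \CR\ holds, and Theorem \ref{main} applies.

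It remains to treat $A=aG$. For a stable sheaf $\mf$ supported on $G$, the map $\mf\ra\mf(G)$ is zero because $G^2<0$. So $\mf=\mo_G(-1)$ if $\chi(\mf)=0$, and $M(A)$ has the single point $o$. It is reduced, since it is a subscheme of $M(P_1)\cap M(P_2)$, which is a reduced point by Lemma \ref{meet} and Proposition \ref{ext}(1).

Let $\gamma_1,\gamma_2$ be the two cones containing the ray $(0,1)$. Their charts are disjoint from $G$. So for any section $g$ of $\lambda_{\crn}(L)$, Lemma \ref{wlem} shows that $g/\sigma(-,o)$ lies in the algebra $\sA_{r,n}$ of each of the two charts. The algebra of $\gamma_j$ is generated by traces of words. Hence its $\bt$-weights lie in $\gamma_j^\vee$, and its weight $0$ part is $\bc$. As $\gamma_1^\vee\cap\gamma_2^\vee=\{0\}$, the function is constant. So both sides of (\ref{sd}) are lines, and the map is nonzero.
\end{proof}

\begin{rem}\label{nzero}
Theorem \ref{main} and Corollary \ref{hirz} also hold for $n=0$. Here $W(r,0,0)=\{\mo_X^r\}$, and the assertion is that $H^0(M(L,0),\z^r)=\bc\,\vartheta^r$. Proposition \ref{ext} allows $n=0$. Case (i) in the proof of Proposition \ref{surj} then shows that $\ell$ kills the ideal generated by the $e_1(h)$, so that $f=0$ unless $k=0$.
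\end{rem}

\section{A counterexample.}\label{scount}
Let $X$ be the blow-up of $\p^2$ at $14$ general points. Let $E_i$ be the exceptional curves and $h$ the pull-back of a line. Put
\[L=4h-\sum_{i=1}^{14}E_i.\]
Then $|L|$ consists of a single smooth curve $C$ of genus $3$. Since $L^2=2$, the class $L$ is nef and big. Let $F=h-E_1$, and choose an ample $H$ with $H.(K_X+F)<0$, for example by adding a large multiple of $F$ to any ample divisor. Then $K_X.H<0$, and $W(2,0,2)$ is integral by \cite{Wa}.

\begin{prop}\label{counter}
For these $X$, $H$ and $L$, the source of $SD_{c^2_2,L}$ has dimension at most $7$ and the target has dimension $8$.
\end{prop}
\begin{proof}
The scheme $|L|$ is a reduced point. So $M(L,0)=\Pic^2(C)$, and $\z^2(2)$ is twice the principal polarization. The target therefore has dimension $2^3=8$.

For the source we use Corollary 2.8 and Lemma 2.9 of \cite{Y1}, which hold on any rational surface with $K_X.H<0$. They say that the non-locally free sheaves form an integral divisor $\mathbf S\subset W(2,0,2)$ with line bundle $\lambda_{c^2_2}(K_X^{-1})$, and that $H^0(\mathbf S,\lambda_{c^2_2}(L')|_{\mathbf S})$ embeds in $S^2H^0(X,L')$ for every $L'$. Filtering sections by their order of vanishing along $\mathbf S$ gives
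\[h^0(W(2,0,2)^L,\lambda_{c^2_2}(L))\leq\sum_{j\geq0}\dim S^2H^0(X,L+jK_X).\]
Now $h^0(L)=1$ and $h^0(L+K_X)=h^0(h)=3$. For $j\geq2$ the class $L+jK_X$ has negative degree against $h$, so it is not effective. The sum is $1+6=7$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Abe} T. Abe, \emph{Deformation of rank 2 quasi-bundles and some strange dualities for rational surfaces}, Duke Math. J. 155 (2010).
\bibitem{AIK} A. Altman, A. Iarrobino, S. Kleiman, \emph{Irreducibility of the compactified Jacobian}, in: Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977.
\bibitem{AK} L. \'Alvarez-C\'onsul, A. King, \emph{A functorial construction of moduli of sheaves}, Invent. Math. 168 (2007), 613--666.
\bibitem{BGJ} A. Bertram, T. Goller, D. Johnson, \emph{Le Potier's strange duality, quot schemes, and multiple point formulas for del Pezzo surfaces}, arXiv:1610.04185.
\bibitem{BK} M. Brion, S. Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Birkh\"auser, 2005.
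\bibitem{CB1} W. Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compositio Math. 126 (2001).
\bibitem{CB2} W. Crawley-Boevey, \emph{Normality of Marsden--Weinstein reductions for representations of quivers}, Math. Ann. 325 (2003).
\bibitem{Da} G. Danila, \emph{R\'esultats sur la conjecture de dualit\'e \'etrange sur le plan projectif}, Bull. Soc. Math. France 130 (2002).
\bibitem{DLP} J.-M. Dr\'ezet, J. Le Potier, \emph{Fibr\'es stables et fibr\'es exceptionnels sur $\p_2$}, Ann. Sci. \'Ec. Norm. Sup. 18 (1985).
\bibitem{GG} W. L. Gan, V. Ginzburg, \emph{Almost-commuting variety, $\mathcal D$-modules, and Cherednik algebras}, Int. Math. Res. Papers (2006); arXiv:math/0409262.
\bibitem{GL} T. Goller, Y. Lin, \emph{Gaeta resolutions and strange duality over rational surfaces}, arXiv:2205.14827.
\bibitem{GK} A. Goncharov, R. Kenyon, \emph{Dimers and cluster integrable systems}, Ann. Sci. \'Ec. Norm. Sup. 46 (2013).
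\bibitem{GY} L. G\"ottsche, Y. Yuan, \emph{Generating functions for $K$-theoretic Donaldson invariants and Le Potier's strange duality}, J. Algebraic Geom. 28 (2019).
\bibitem{HL} D. Huybrechts, M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.
\bibitem{LP} J. Le Potier, \emph{Faisceaux semi-stables de dimension 1 sur le plan projectif}, Rev. Roumaine Math. Pures Appl. 38 (1993).
\bibitem{MR} V. B. Mehta, A. Ramanathan, \emph{Frobenius splitting and cohomology vanishing for Schubert varieties}, Ann. of Math. 122 (1985).
\bibitem{Na} H. Nakajima, \emph{Lectures on Hilbert schemes of points on surfaces}, Amer. Math. Soc., 1999.
\bibitem{Pe} J. Peng, \emph{Leafrians, Frobenius splittings, and moduli spaces over Poisson surfaces}, arXiv:2610.31619.
\bibitem{Pr} C. Procesi, \emph{The invariant theory of $n\times n$ matrices}, Adv. Math. 19 (1976).
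\bibitem{Vi} O. Viro, \emph{Patchworking real algebraic varieties}, arXiv:math/0611382.
\bibitem{Wa} C. Walter, \emph{Irreducibility of moduli spaces of vector bundles on birationally ruled surfaces}, in: Algebraic geometry (Catania, 1993/Barcelona, 1994), Dekker, 1998; arXiv:alg-geom/9311005.
\bibitem{Y1} Y. Yuan, \emph{Strange duality on rational surfaces}, arXiv:1604.05509.
\bibitem{Y2} Y. Yuan, \emph{Strange duality on rational surfaces II: higher rank cases}, arXiv:1703.06665.
\bibitem{Y3} Y. Yuan, \emph{Strange duality on $\p^2$ via quiver representations}, arXiv:1807.09172.
\bibitem{Y4} Y. Yuan, \emph{Sheaves on non-reduced curves in a projective surface}, Sci. China Math. 66 (2023); arXiv:2111.10071.
\end{thebibliography}

\end{document}
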